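\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\tr{\operatorname{tr}}
\def\supp{\operatorname{supp}}

\begin{document}
\title[Hermitian forms and two-dimensional quantum codes]{Hermitian forms on projective varieties and two-dimensional quantum codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any $m$ Hermitian matrices of size at least $m+2$ compress
simultaneously to scalars on a two-dimensional subspace. This bound is
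optimal, and settles the rank-two case of a problem of Li and Poon and of
Weaver on the existence of quantum error-correcting codes. More generally,
the subspace may be taken to be spanned by two points of any prescribed
projective variety of dimension at least $m+1$, and this is optimal for
every variety. The proof combines the Lefschetz hyperplane theorem with an
argument of Borsuk--Ulam type.
\end{abstract}

\maketitle

\section{Introduction}

The basic existence problem of quantum error correction may be stated in
terms of linear algebra. Given Hermitian $n\times n$ matrices
$A_1,\dots,A_m$, one seeks an orthogonal projection $P$ of specified rank
$k$ such that
\begin{equation}\label{eq:kl}
PA_iP=c_iP,\qquad i=1,\dots,m,
\end{equation}
for some real numbers $c_i$. When the $A_i$ come from the error operators
of a channel, \eqref{eq:kl} is the condition of Knill and Laflamme
\cite{k-l} for the image of $P$ to be a correctable code. The set of all
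$(c_1,\dots,c_m)$ which arise is called the joint rank-$k$ numerical range
of the $A_i$. Li and Poon \cite{l-p} posed the problem of finding the
smallest $n$, in terms of $m$ and $k$, for which this set is always
nonempty. The same problem was studied by Weaver \cite{we} as an analogue
for operator systems of Tur\'an's problem for graphs.

For commuting matrices the answer is $(m+1)(k-1)+1$, by the theorem of
Tverberg \cite{tv}. In particular, for $k=2$ it is $m+2$, by Radon's
theorem that any $m+2$ points of $\RR^m$ can be divided into two sets with
intersecting convex hulls. The same answer is known to hold without
commutativity when $m\leq 2$, by work of Li, Poon and Sze \cite{l-p-s}; see
also Allen and Kornell \cite{a-k}. For general $m$, the standard argument
is that of Knill, Laflamme and Viola \cite{k-l-v}, who pass to a subspace
on which the $A_i$ commute and then apply Tverberg's theorem. The first
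step loses a factor of $m+1$, and leads to the sufficient condition
$n\geq (m+1)^2(k-1)$ of \cite{l-p}. Thus even for $k=2$, which is the
problem of protecting a single qubit, these results leave the answer
somewhere between a linear and a quadratic function of $m$. We prove that
Radon's number is the correct one:

\begin{thm}\label{thm:main-matrix}
Let $A_1,\dots,A_m$ be Hermitian $n\times n$ matrices. If $n\geq m+2$, then
there is an orthogonal projection $P$ of rank $2$ such that each $PA_iP$ is
a scalar multiple of $P$. If $n\leq m+1$, there exist $A_1,\dots,A_m$ for
which there is no such projection.
\end{thm}

The linear structure of the space of states turns out to be unnecessary.
We may require the two basis vectors of the code to lie on an arbitrary
projective variety, such as a variety of product states or of Slater
determinants, and the answer then depends only on the dimension of the
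variety. To state this, it is convenient to replace the span of
$I,A_1,\dots,A_m$ by a real vector space of Hermitian forms containing a
positive definite form. We call such a space \emph{definite}.

\begin{thm}\label{thm:main-variety}
Let $M\subseteq \PP^{n-1}$ be an irreducible complex projective variety of
dimension $N$, and let $S$ be a definite space of Hermitian forms on
$\CC^n$. If $\dim S\leq N$, then there exist nonzero vectors $x,y$, with
$[x],[y]\in M$, such that
$$h(x,y)=0\quad\text{and}\quad h(x,x)=h(y,y)\qquad\text{for all }h\in S.$$
For every $M$, there is a definite space of dimension $N+1$ for which no
such vectors exist.
\end{thm}

The two families of equations in Theorem \ref{thm:main-variety} are treated
by different methods. After conjugating the complex structure on one
factor of $M\times M$, the equations $h(x,y)=0$ become hyperplane sections,
so their solution set is governed by the Lefschetz theorem. The remaining
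equations change sign when $x$ and $y$ are exchanged, and we solve them by
a Borsuk--Ulam argument. This second step uses only continuity, so we in
fact obtain the following.

\begin{thm}\label{thm:main-top}
Let $M\subseteq\PP^{n-1}$ be an irreducible complex projective variety of
dimension $N$, let $S$ be a definite space of Hermitian forms on $\CC^n$ of
dimension $d$, and let $f:M\to\RR^t$ be continuous. If $d+t\leq 2N$, then
there exist $[x],[y]\in M$ such that $f([x])=f([y])$, and $h(x,y)=0$ for
all $h\in S$.
\end{thm}

The inequality $d+t\leq 2N$ is best possible for every $M$ and every $d$
with $N+1\leq d\leq 2N$; see Example \ref{ex:sharp}. When $M$ is a
projective space and $S$ is spanned by forms of rank one, Theorem
\ref{thm:main-top} specializes to the topological Radon theorem of
Bajm\'oczy and B\'ar\'any \cite{b-b}, and to Lov\'asz's theorem on Kneser
graphs \cite{lo}; see Remark \ref{rem:classical}.

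Both of our tools are classical. The cohomological form of the
Borsuk--Ulam theorem which we use belongs to the index theory of Yang
\cite{ya} and Fadell and Husseini \cite{f-h}, and weak Lefschetz theorems
in the equivariant cohomology of an antiholomorphic involution are familiar
in real algebraic geometry; see for instance \cite{b-w}. Our contribution
is their application to the equations \eqref{eq:kl}.

We emphasize that we settle the problem of Li and Poon only for $k=2$. We
do not determine whether Tverberg's number is the answer for $k\geq 3$; the
reason our method does not reach this is explained in Remark
\ref{rem:higher}.

\section{Preliminaries}

Hermitian forms are conjugate-linear in the first variable. Varieties are
over $\CC$ and carry the classical topology, and all homology and
cohomology is singular, with coefficients in $\ZZ/2$. We first fix some
terminology.

\begin{defn}\label{defn:definite}
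A real vector space $S$ of Hermitian forms on $\CC^n$ is {\bf definite} if
it contains a positive definite form. Two points $[x],[y]\in\PP^{n-1}$ are
{\bf $S$-orthogonal} if $h(x,y)=0$ for all $h\in S$.
\end{defn}

Note that $S$-orthogonality is a symmetric relation, and that if $S$ is
definite then $S$-orthogonal points are distinct.

We will use two forms of the Lefschetz theorem. The first is due to
Andreotti and Frankel \cite{a-f}, and is all that is needed for Theorem
\ref{thm:main-matrix}.

\begin{thm}\label{thm:af}
If $U$ is a smooth affine variety of dimension $e$, then $H_q(U)=0$ for all
$q>e$.
\end{thm}

The second is needed only when $M$ is singular.

\begin{thm}\label{thm:gm}
Let $U\subseteq\PP^r$ be a smooth, connected, locally closed subvariety of
dimension $e$, and let $H\subseteq \PP^r$ be any linear subspace of
codimension $c\leq e$. Let $H_\delta$ be the $\delta$-neighborhood of $H$
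in the Fubini--Study metric. Then for all sufficiently small $\delta>0$,
the pair $(U,U\cap H_\delta)$ is $(e-c)$-connected. In particular,
$H^q(U,U\cap H_\delta)=0$ for all $q\leq e-c$.
\end{thm}

This is the case of an embedding in the theorem of Goresky and MacPherson,
\cite[Part II, \S 1.1]{g-m}; see also \cite[\S 9]{f-l}. It is important for
us that $H$ is not required to be general.

We next record the version of the Borsuk--Ulam theorem which we will apply.

\begin{defn}
If $\sigma$ is a continuous involution of a space $Y$, a map
$F:Y\to\RR^t$ is {\bf odd} if $F\circ\sigma=-F$.
\end{defn}

\begin{lem}\label{lem:bu}
Let $\sigma$ be a continuous involution of a space $X$, having at least one
fixed point. Let $Y\subseteq X$ be an invariant subspace, and $t\geq 0$ an
integer such that $H^q(X,Y)=0$ for all $q\leq t$. Then every continuous odd
map $F:Y\to\RR^t$ has a zero.
\end{lem}

\begin{proof}
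The vanishing of $H^0(X,Y)$ implies that $Y$ is nonempty, which is the
assertion when $t=0$. We thus assume $t\geq 1$.

Let $G=\ZZ/2$ act through $\sigma$, and write $H^*_G$ for Borel
equivariant cohomology. The equivariant cohomology of a point is the
polynomial ring on a class $\omega$ of degree $1$, and we also denote by
$\omega$ its pullback to any $G$-space. Restricting to a fixed point, we
see that $\omega^t\neq 0$ in $H^t_G(X)$. On the other hand, the spectral
sequence
$$H^a(G,H^b(X,Y))\Rightarrow H^{a+b}_G(X,Y)$$
shows that $H^t_G(X,Y)=0$, so the restriction map $H^t_G(X)\to H^t_G(Y)$
is injective. Hence $\omega^t\neq 0$ in $H^t_G(Y)$.

If $F$ had no zero, then $F/|F|$ would be an equivariant map from $Y$ to
the unit sphere $\Sigma\subseteq\RR^t$ with its antipodal action. The class
$\omega^t\in H^t_G(Y)$ would then be pulled back from
$$H^t_G(\Sigma)=H^t(\RR\PP^{t-1})=0,$$
a contradiction.
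\end{proof}

In our application, the fixed points lie in $X$ but not in $Y$.

\section{Orthogonality loci}

Throughout this section, we fix an irreducible projective variety
$M\subseteq\PP^{n-1}$ of dimension $N$, and a definite space $S$ of
dimension $d\leq 2N$. We choose a basis $h_1,\dots,h_d$ of $S$, and write
$h_i(x,y)=x^*B_iy$, with $B_i$ a Hermitian matrix. Our goal is to realize
the set of $S$-orthogonal pairs of points of $M$ as a linear section of a
projective variety, compatibly with exchanging the two points.

\begin{defn}\label{defn:locus}
Let $\PP^{n^2-1}$ be the projective space of $n\times n$ complex matrices.
The {\bf variety of pairs} of $M$ is the image $X$ of the map
$$\iota:M\times M\to\PP^{n^2-1},\qquad \iota([x],[y])=[yx^*].$$
Let $H\subseteq\PP^{n^2-1}$ be the linear subspace of those $[T]$ with
$\tr(B_iT)=0$ for $i=1,\dots,d$. The {\bf orthogonality locus} of $S$ on
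$M$ is $Z=X\cap H$.
\end{defn}

\begin{notn}
We write $\sigma$ for the involution $[T]\mapsto[T^*]$ of $\PP^{n^2-1}$. We
write $M^\circ$ for the smooth locus of $M$, and set
$X^\circ=\iota(M^\circ\times M^\circ)$.
\end{notn}

The basic properties of this construction are as follows.

\begin{lem}\label{lem:structure}
In the situation of Definition \ref{defn:locus}, we have:
\begin{itemize}
\item[i)] The set $X$ is a projective variety of dimension $2N$, and
$\iota$ is a homeomorphism onto $X$. The subset $X^\circ$ is Zariski open
in $X$, smooth, and connected.
\item[ii)] The subspace $H$ has codimension $d$, and $\iota([x],[y])$ lies
in $Z$ if and only if $[x]$ and $[y]$ are $S$-orthogonal.
\item[iii)] The involution $\sigma$ is an isometry for the Fubini--Study
metric, and satisfies $\sigma(\iota([x],[y]))=\iota([y],[x])$. It preserves
$X$, $X^\circ$ and $H$, and has a fixed point in $X^\circ$.
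\end{itemize}
\end{lem}

\begin{proof}
Let $\overline{M}$ be the image of $M$ under complex conjugation. It is cut
out by the conjugates of the equations of $M$, so it is an irreducible
projective variety of dimension $N$, whose smooth locus is the conjugate of
$M^\circ$. The map $\iota$ is the composition of the homeomorphism
$$M\times M\to M\times\overline{M},\qquad ([x],[y])\mapsto([y],[\bar x])$$
with the Segre embedding. Since the smooth locus of an irreducible variety
is connected, we obtain i).

Hermitian matrices which are linearly independent over $\RR$ are also
linearly independent over $\CC$, so $H$ has codimension $d$. The rest of
ii) follows from the identity
$$\tr(B_iyx^*)=x^*B_iy=h_i(x,y).$$

Finally, $T\mapsto T^*$ is a permutation of the coordinates followed by
complex conjugation, so $\sigma$ is an isometry. We have $(yx^*)^*=xy^*$,
and $\tr(B_iT^*)=\overline{\tr(B_iT)}$ because $B_i$ is Hermitian. This
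gives the formula and the invariance statements in iii), and
$\iota([x],[x])$ is a fixed point for any $[x]\in M^\circ$.
\end{proof}

We make no generality assumption on $S$, so $Z$ may be singular, reducible,
or of dimension greater than $2N-d$. Only the number of its equations
enters into the following proposition.

\begin{prop}\label{prop:smooth}
If $M$ is smooth, then $H^q(X,Z)=0$ for all $q\leq 2N-d$.
\end{prop}

\begin{proof}
In this case $X$ is smooth. We first claim that if $W\subseteq X$ is a
union of $j\geq 1$ affine open subsets, then $H_q(W)=0$ for all
$q\geq 2N+j$. The case $j=1$ is Theorem \ref{thm:af}. For $j>1$, write
$W=U\cup W'$, where $U$ is affine and $W'$ is a union of $j-1$ affine open
subsets. Then $U\cap W'$ is also a union of $j-1$ affine open subsets, so
the claim follows by induction from the Mayer--Vietoris sequence
$$H_q(U)\oplus H_q(W')\to H_q(W)\to H_{q-1}(U\cap W').$$

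Now, $X\smallsetminus Z$ is the union of the $d$ affine open subsets of $X$
defined by $\tr(B_iT)\neq 0$. Moreover, $X$ is a compact manifold of real
dimension $4N$, and the pair $(X,Z)$ can be triangulated, since $Z$ is
algebraic. Lefschetz duality therefore gives
$$H^q(X,Z)\cong H_{4N-q}(X\smallsetminus Z),$$
and by the claim this vanishes when $4N-q\geq 2N+d$.
\end{proof}

For singular $M$ we have the following substitute, in which $Z$ is replaced
by a subset of an arbitrarily small neighborhood of it.

\begin{prop}\label{prop:general}
Let $K\subseteq X$ be a closed subset disjoint from $Z$. Then there is a
$\sigma$-invariant subspace $Y\subseteq X^\circ$, disjoint from $K$, such
that $H^q(X^\circ,Y)=0$ for all $q\leq 2N-d$.
\end{prop}

\begin{proof}
If $M$ is smooth, we may take $Y=Z$, by Proposition \ref{prop:smooth}. In
general, $K$ is compact and disjoint from $H$, so it is disjoint from
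$H_\delta$ for all sufficiently small $\delta>0$. Set
$Y=X^\circ\cap H_\delta$. This is invariant by Lemma
\ref{lem:structure} iii). By parts i) and ii) of the same lemma, Theorem
\ref{thm:gm} applies to $X^\circ$ and $H$, with $e=2N$ and $c=d$, and it
gives the desired vanishing for $\delta$ sufficiently small.
\end{proof}

\section{Radon theorems for Hermitian forms}

We now prove the theorems stated in the introduction, beginning with the
most general.

\begin{proof}[Proof of Theorem \ref{thm:main-top}]
With notation as in the previous section, define $F:X\to\RR^t$ by
$$F(\iota([x],[y]))=f([x])-f([y]).$$
By Lemma \ref{lem:structure}, the map $F$ is continuous and odd, and what
we wish to show is that its zero set $K$ meets $Z$. Suppose that it does
not, and let $Y\subseteq X^\circ$ be given by Proposition
\ref{prop:general}. Since $t\leq 2N-d$, we have $H^q(X^\circ,Y)=0$ for all
$q\leq t$. Since $\sigma$ has a fixed point in $X^\circ$, Lemma
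\ref{lem:bu} implies that $F$ has a zero on $Y$. This contradicts the
disjointness of $Y$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-variety}]
Set $d=\dim S$, and choose a basis $h_1,\dots,h_d$ of $S$ with $h_d$
positive definite. Define $f:M\to\RR^{d-1}$ by
$$f([x])=\left(\frac{h_1(x,x)}{h_d(x,x)},\dots,
\frac{h_{d-1}(x,x)}{h_d(x,x)}\right).$$
Because $d\leq N$, we have $d+(d-1)\leq 2N$, so Theorem \ref{thm:main-top}
produces $S$-orthogonal points $[x],[y]\in M$ with $f([x])=f([y])$. If we
scale $x$ and $y$ so that $h_d(x,x)=h_d(y,y)=1$, then $h_i(x,x)=h_i(y,y)$
for every $i$, which proves the first statement. The second is the case
$d=N+1$ of Example \ref{ex:sharp} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main-matrix}]
Let $S$ be the real span of the forms $x^*y$ and $x^*A_iy$ for
$i=1,\dots,m$. Then $S$ is definite, and if $n\geq m+2$ we have
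$\dim S\leq m+1\leq n-1$. Applying Theorem \ref{thm:main-variety} with
$M=\PP^{n-1}$, and rescaling both vectors by the same positive number, we
obtain orthonormal vectors $x,y$ such that
$$x^*A_iy=0\quad\text{and}\quad x^*A_ix=y^*A_iy$$
for all $i$. The projection $P=xx^*+yy^*$ then satisfies
$PA_iP=(x^*A_ix)P$. The second statement is Example \ref{ex:diagonal}
below.
\end{proof}

It remains to give the examples showing that our bounds cannot be improved.
The first is well known.

\begin{ex}\label{ex:diagonal}
Suppose $n\leq m+1$. Let $b_1,\dots,b_n$ be the standard basis of $\CC^n$,
and set $A_i=b_ib_i^*$ for $i\leq n-1$, and $A_i=0$ for the remaining $i$.
If $P$ is an orthogonal projection of rank $2$, then for $i\leq n-1$ the
matrix $PA_iP=(Pb_i)(Pb_i)^*$ has rank at most $1$, so it is a multiple of
$P$ only if $Pb_i=0$. This cannot hold for all $i\leq n-1$, since the
kernel of $P$ has dimension $n-2$.
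\end{ex}

The second is modeled on the standard coloring of a Kneser graph.

\begin{ex}\label{ex:sharp}
Let $M\subseteq\PP^{n-1}$ be any irreducible projective variety of
dimension $N$, suppose $N+1\leq d\leq 2N+1$, and set
$$t=2N+1-d,\qquad s=d-N.$$
We will construct a definite space $S$ of dimension $d$ and a continuous
map $f:M\to\RR^t$ which takes distinct values at any two $S$-orthogonal
points.

Choose general linear forms $\ell_1,\dots,\ell_d$ on $\CC^n$, so that no
$N+1$ of them have a common zero on $M$. Then for every $[x]\in M$, the set
$$\supp(x)=\{i:\ell_i(x)\neq 0\}$$
has at least $s\geq 1$ elements. Given $\epsilon\geq 0$, let $S_\epsilon$
be the span of the forms
$$h_i(x,y)=\overline{\ell_i(x)}\,\ell_i(y)\quad(i<d),\qquad
h_d(x,y)=\overline{\ell_d(x)}\,\ell_d(y)+\epsilon\,x^*y,$$
and let $g_\epsilon=h_1+\dots+h_d$. We have $g_\epsilon(x,x)>0$ for all
$[x]\in M$, and $g_\epsilon$ is positive definite if $\epsilon>0$. Noting
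that $t<d$, define
$$f_\epsilon([x])=\left(\frac{h_1(x,x)}{g_\epsilon(x,x)},\dots,
\frac{h_t(x,x)}{g_\epsilon(x,x)}\right).$$

First consider $\epsilon=0$. If $[x],[y]\in M$ are $S_0$-orthogonal, then
$\supp(x)$ and $\supp(y)$ are disjoint. If also $f_0([x])=f_0([y])$, then
an index $i\leq t$ lies in one support if and only if it lies in the other,
so it lies in neither. We would then have two disjoint sets, each with at
least $s$ elements, among the remaining $d-t=2s-1$ indices, which is
impossible.

Because $M\times M$ is compact, it follows that for sufficiently small
$\epsilon>0$ there is likewise no $S_\epsilon$-orthogonal pair on which
$f_\epsilon$ takes equal values. We fix such an $\epsilon$, and set
$S=S_\epsilon$ and $f=f_\epsilon$. Then $S$ is definite, and its dimension
is exactly $d$, since a smaller dimension would contradict Theorem
\ref{thm:main-top}. Finally, the coordinates of $f$ are ratios of forms in
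$S$, so no vectors $x,y$ satisfy the conclusion of Theorem
\ref{thm:main-variety} for this $S$.
\end{ex}

\begin{rem}\label{rem:classical}
We explain how two classical theorems are contained in Theorem
\ref{thm:main-top}. First take $M=\PP^{n-1}$, with $n\geq 2$, and let $S$
be the space of diagonal forms, so that $d=n$ and we may take $t=n-2$. The
map $[x]\mapsto(|x_i|^2/x^*x)_i$ sends $S$-orthogonal points into disjoint
faces of the simplex $\Delta^{n-1}$. Thus, every continuous map
$\Delta^{n-1}\to\RR^{n-2}$ identifies two points lying in disjoint faces,
which is the theorem of \cite{b-b}.

Next, suppose $d\geq 2s\geq 2$, take $M=\PP^{d-s}$, and let $S$ be the
space $S_0$ of Example \ref{ex:sharp}, which in this case is already
definite. Suppose that the $s$-element subsets of $\{1,\dots,d\}$ are
colored with $c=d-2s+1$ colors. Let $U_j\subseteq M$ be the open set of
points whose support contains a subset of color $j$, and let
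$\varphi_1,\dots,\varphi_c$ be a partition of unity subordinate to the
$U_j$. Since $d+(c-1)=2\dim M$, we may apply Theorem \ref{thm:main-top} to
$f=(\varphi_1,\dots,\varphi_{c-1})$. We obtain two points with disjoint
supports at which all the $\varphi_j$ agree, and these lie in a common
$U_j$. Thus two disjoint subsets have the same color, which is the theorem
of \cite{lo}.
\end{rem}

\begin{rem}\label{rem:higher}
For a code of dimension $k$, one needs $k$ pairwise $S$-orthogonal points
$[x_1],\dots,[x_k]$. We made the equations $h(x_a,x_b)=0$ holomorphic by
conjugating the complex structure in exactly one of the two variables. When
$k\geq 3$, no choice of conjugations does this for all pairs $a<b$ at once,
so the construction of Definition \ref{defn:locus} does not extend. We do
not know whether $n\geq(m+1)(k-1)+1$ suffices for \eqref{eq:kl} in general.
\end{rem}

\section{Operator systems and quantum codes}

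In this final section we translate our results into the settings in which
the problem arose. We begin with the terminology of \cite{we}.

\begin{defn}
An {\bf operator system} in $M_n(\CC)$ is a complex linear subspace
$\mathcal V$ which contains the identity and is closed under taking
adjoints. A {\bf quantum $k$-anticlique} for $\mathcal V$ is an orthogonal
projection $P$ of rank $k$ such that $P\mathcal VP=\CC P$.
\end{defn}

Weaver's lower Tur\'an problem asks for the least dimension of an operator
system in $M_n(\CC)$ having no quantum $k$-anticlique. For $k=2$, the
lower and upper bounds of \cite{we} have orders $\sqrt n$ and $n$
respectively, and the case $n=4$ is treated in \cite{a-k}. We obtain the
exact value for all $n$.

\begin{cor}\label{cor:turan}
The least dimension of an operator system in $M_n(\CC)$ having no quantum
$2$-anticlique is $n$.
\end{cor}

\begin{proof}
An operator system of dimension $m+1$ has a basis $I,A_1,\dots,A_m$ with
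the $A_i$ Hermitian. If $m+1\leq n-1$, it has a quantum $2$-anticlique by
Theorem \ref{thm:main-matrix}. The diagonal matrices form an operator
system of dimension $n$, which has none by Example \ref{ex:diagonal}.
\end{proof}

A channel on $\CC^n$ with $r$ Kraus operators is a map
$\rho\mapsto\sum_{i=1}^rK_i\rho K_i^*$, where $\sum_iK_i^*K_i=I$. By the
theorem of Knill and Laflamme \cite{k-l}, the image of an orthogonal
projection $P$ is perfectly correctable for this channel if and only if
$PK_i^*K_jP\in\CC P$ for all $i,j$.

\begin{cor}\label{cor:channel}
If $n>r^2$, then every channel on $\CC^n$ with $r$ Kraus operators has a
perfectly correctable subspace of dimension $2$. For every $r$, this fails
when $n=r^2$.
\end{cor}

\begin{proof}
The matrices $K_i^*K_j$ span an operator system of dimension at most $r^2$,
so the first statement follows from Corollary \ref{cor:turan}. For the
second, let $n=r^2$, and choose unit vectors $v_1,\dots,v_n\in\CC^r$ such
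that the matrices $v_av_a^*$ form a basis of $M_r(\CC)$. Let $K_i$ be the
diagonal $n\times n$ matrix whose $a$th entry is the $i$th coordinate
$v_{a,i}$ of $v_a$. Then $\sum_iK_i^*K_i=I$, and $K_i^*K_j$ has diagonal
entries $\overline{v_{a,i}}v_{a,j}$. By the choice of the $v_a$, the
$r^2$ matrices $K_i^*K_j$ are linearly independent, so they span all
diagonal matrices, and we conclude by Example \ref{ex:diagonal}.
\end{proof}

Lastly, Theorem \ref{thm:main-variety} produces codes whose basis vectors
have a prescribed algebraic form. Recall that a subspace of
$(\CC^q)^{\otimes L}$, with orthogonal projection $P$, is a code of
distance greater than $w$ if $PEP\in\CC P$ for every operator $E$ acting on
at most $w$ of the tensor factors.

\begin{cor}\label{cor:distance}
Let $M\subseteq\PP((\CC^q)^{\otimes L})$ be an irreducible projective
variety with
$$\dim M\geq\sum_{i=0}^{w}\binom{L}{i}(q^2-1)^i.$$
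Then there is a two-dimensional code of distance greater than $w$ having an
orthonormal basis $x,y$ with $[x],[y]\in M$.
\end{cor}

\begin{proof}
The Hermitian operators acting on at most $w$ factors span a real vector
space which contains the identity, and whose dimension is the displayed
sum. We apply Theorem \ref{thm:main-variety} to the corresponding space of
forms, and conclude as in the proof of Theorem \ref{thm:main-matrix}.
\end{proof}

\end{document}
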